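\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\cK{{\mathcal K}}
\def\cC{{\mathcal C}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\sm{{\mathrm{sm}}}
\def\sh{{\mathrm{sh}}}
\def\nr{{\mathrm{nr}}}

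\begin{document}
\title[Uniform boundedness of smooth models]{On uniform boundedness of smooth models and Galois cohomology of linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that N\'eron's smoothening of linear algebraic groups has bounded complexity. If a smooth subgroup of $\GL_n$ over a discretely valued field is defined in degree at most $D$, then the degrees of generators of its smooth integral model, and the number of components of the special fibre, are bounded in terms of $n$ and $D$ alone. There is no restriction on the characteristic, the residue field or the ramification. We deduce finiteness theorems for Galois cohomology which are uniform over all non-archimedean local fields.
\end{abstract}
\maketitle

\section*{Introduction}

Let $O$ be a discrete valuation ring with fraction field $k$ and uniformizer $\pi$, and let $O^{\sh}$ be a strict henselization, with fraction field $k^{\sh}$. The integral points of an algebraic $k$-group are studied through a smooth model over $O$. When $k$ is a local field, this model computes their volume, and by Lang's theorem the component group of its special fibre controls their unramified Galois cohomology. The basic facts are the following.

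\begin{thm}
Let $G$ be a smooth closed subgroup of $\GL_{n,k}$.
\begin{enumerate}
\item[(a)] \textup{(N\'eron, Raynaud)} There is a unique smooth affine $O$-group scheme $G^{\sm}$ with generic fibre $G$ such that $G^{\sm}(O^{\sh})=G(k^{\sh})\cap\GL_n(O^{\sh})$. Its coordinate ring consists of the elements of $k[G]$ which take integral values on this group.
\item[(b)] \textup{(Cartier)} In residue characteristic $0$, the model $G^{\sm}$ is the schematic closure of $G$ in $\GL_{n,O}$.
\end{enumerate}
\end{thm}

See \cite[7.1]{BLR} and \cite[1.7]{BT}. In positive residue characteristic, $G^{\sm}$ is reached from the schematic closure by a sequence of blow-ups. Each of them may raise the degrees of the equations, and their number is not bounded in terms of the degree of $G$.

\begin{example}
Let $k$ have characteristic $p$, and let $G\subset\G_a\subset\GL_2$ be given by $x^p=\pi^{m(p-1)}x$. Then N\'eron's process takes $m$ steps. The result is nevertheless generated by the single function $x/\pi^m$.
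\end{example}

Explicit descriptions of $G^{\sm}$ are delicate already for the isometry groups of lattices \cite{GY,Cho}. Another important case is that of a wound unipotent group over a local function field, where $G^{\sm}$ is the N\'eron model for a suitable embedding; see \cite{OS} for the global theory of these models. Here $\HH^1(k,G)$ can be infinite \cite{Oe}, and T\^an \cite{Ta} determined exactly when it is finite. All these results leave the following problem.

\begin{question}
Is the complexity of $G^{\sm}$, and with it the size of the cohomology which it controls, bounded in terms of the complexity of $G$?
\end{question}

We show that it is. If $G$ is defined in degree at most $D$, then $O[G^{\sm}]$ is generated in degree at most $C(n,D)$, and the special fibre has at most $C(n,D)$ geometric components. The same constant serves for all discrete valuation rings.

The proof takes place over an ultraproduct of discrete valuation rings, in the manner of Ax and Kochen \cite{AK}. Such a ring is not noetherian, and N\'eron's process need not stop there. Section 1 provides a substitute, based on additive polynomials: we show that the kernel of an additive character on a smoothly parametrized group is again smoothly parametrized. Section 2 reduces an arbitrary group to this situation by lifting tori, and proves the main result, Theorem~\ref{thm:main}. Section 3 gives uniform bounds for integral Galois cohomology and for numbers of orbits over the rings $O/\pi^m$, and a uniform version of T\^an's theorem.

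A function on a subgroup of $\GL_n$ has \emph{degree $\le m$} if it is a polynomial of degree $\le m$ in the entries of $g$ and $g^{-1}$. A closed subgroup is \emph{defined in degree $\le D$} if its ideal is generated by functions of degree $\le D$. The \emph{rank} of an algebraic group is the dimension of its maximal tori over an algebraic closure. Smooth schemes are assumed to be of finite presentation, and representations to be finite free modules. A \emph{line} is a direct summand of rank one. We use freely that a flat finitely generated algebra over a valuation ring is finitely presented \cite[I, 3.4.7]{RG}.

\section{Additive polynomials over valuation rings}

Let $O_1,O_2,\ldots$ be complete discrete valuation rings with separably closed residue fields. Let $V$ be their ultraproduct for a non-principal ultrafilter, and let $K$ be its fraction field. A subset of $K^m$ is \emph{internal} if it is an ultraproduct of subsets. \L o\'s's theorem gives the following.
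\begin{enumerate}
\item[(V1)] $V$ is a strictly henselian valuation ring, its maximal ideal $\pi V$ is principal, and its value group is a $\Z$-group. The field $K$ is defectless, that is, $[L:K]=ef$ for every finite extension $L$. The valuation ring of $L$ is an ultraproduct of the same kind.
\item[(V2)] A bounded internal subset of $K^m$ contains a finite set which generates its $V$-span.
\end{enumerate}

Fix a non-zero prime $\fp$ of $V$ whose residue field has characteristic $p>0$. Let $W$ be the strict henselization of the henselian valuation ring $V_\fp$. We write $K'$ for its fraction field, $v$ for its valuation, $\fm$ for its maximal ideal and $\kappa$ for its residue field. A bar over a scheme, point or function denotes reduction modulo $\fm$. The field $K'$ is defectless, since this property passes to coarsenings and to unramified extensions. If $\fp=\pi V$, then $W=V$. Otherwise the value group of $W$ is divisible, being the quotient of a $\Z$-group by a non-zero convex subgroup. The condition $p\in cW$, which occurs below, is automatic if $W$ has characteristic $p$.

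\begin{definition}
Let $X$ be a $W$-scheme. A subset of $X(W)$ is \emph{parametrizable} if it equals $f(Y(W))$ for a smooth $W$-scheme $Y$ and a morphism $f:Y\to X$.
\end{definition}

Finite unions, products and images of parametrizable sets are parametrizable. A \emph{chart} is an affine scheme $Y$, \'etale over some $\A^s_W$, whose closed fibre $\bar Y$ is integral. Every parametrizable set is a finite union of sets $f(Y(W))$ with $Y$ a chart. To \emph{shrink} a chart is to replace it by an affine open neighbourhood of $\bar Y$. This does not change $Y(W)$.

\begin{lemma}\label{lem:gauss}
Let $Y$ be a chart. Its local ring at the generic point of $\bar Y$ is the ring of a valuation $v_Y$ extending $v$, with the same value group. For $\varphi\in K'[Y]$ we have
\[ v_Y(\varphi)=\min_{y\in Y(W)}v(\varphi(y)).\]
If $c\in K'$ and $v_Y(\varphi)\ge v(c)$, then $\varphi\in cW[Y]$ after shrinking $Y$.
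\end{lemma}

\begin{proof}
The local ring is a localization of an \'etale algebra over the ring of a Gauss valuation, which gives the first assertion.

For the last one, we may scale so that $\varphi\in W[Y]$ and $c\in W$. Then $\psi\varphi\in cW[Y]$ for some $\psi\in W[Y]$ with $\bar\psi\ne0$. Since $\bar\psi$ is not a zero divisor, neither is $\psi$ in the local rings of $Y_{W/c}$ along $\bar Y$, by \cite[11.3.7]{EGA}. Hence $\varphi$ vanishes on $Y_{W/c}$ near $\bar Y$.

Thus, after shrinking, $\varphi$ is either zero or of the form $c\varphi_0$ with $\bar\varphi_0\neq0$. The formula follows, because $\bar Y(\kappa)$ is dense in $\bar Y$ and its elements lift to $Y(W)$.
\end{proof}

\begin{lemma}\label{lem:dil}
Let $0\ne c\in\fm$. Let $X$ be smooth over $W$, let $Z$ be smooth over $W/c$, and let $f:Z\to X_{W/c}$ be a morphism. Then the inverse image of $f(Z(W/c))$ in $X(W)$ is parametrizable.
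\end{lemma}

\begin{proof}
Since $W$ is local, we may work locally on $Z$ and $X$. So we may assume that $Z$ lifts to a smooth $W$-scheme $\tilde Z$. The graph of $f$ is locally defined in $(\tilde Z\times X)_{W/c}$ by functions $h_1,\ldots,h_r$ on $\tilde Z\times X$ with independent differentials. The equations $h_j=ct_j$ in new variables $t_j$ define a smooth $W$-scheme. Its $W$-points correspond to the pairs in $\tilde Z(W)\times X(W)$ which reduce into the graph. Finally, $\tilde Z(W)\to Z(W/c)$ is surjective by Hensel's lemma.
\end{proof}

For a vector $x$, let $x^{(p)}$ be the vector of $p$-th powers of its coordinates. The next lemma treats systems of additive polynomials. As in \cite{GY}, smoothness is obtained by changing the lattices in both the source and the target.

\begin{lemma}\label{lem:linear}
Let $0\neq c\in\fm$ with $p\in cW$. Let $\alpha,\beta$ be $r\times n$ matrices over $W$, and let $X\subset\A^n_{W/c}$ be defined by $\alpha x=\beta x^{(p)}$. Then there are a smooth $W/c$-scheme $Z$ and a morphism $Z\to X$ which is surjective on $W/c$-points.
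\end{lemma}

\begin{proof}
Replacing $K$ by a finite subextension of $K'$ does not change $W$. After doing so and scaling by units of $W$, we may assume that $\alpha,\beta,c$ are defined over $V$ and that $p\in cV$. For $R$ any of the rings $O_i,V,V_\fp,W$, call a submodule $L\subset R^n$ \emph{admissible} if
\[\beta x^{(p)}\in\alpha L+cR^r\quad\text{for all }x\in L.\]
As $p\in cR$, it suffices to check this on generators of $L$. In particular, sums of admissible submodules are admissible, so there is a largest one over $O_i$. The ultraproduct $L_0$ of these is finitely generated and admissible, and it contains every finitely generated admissible submodule of $V^n$.

We claim that $L=L_0\otimes W$ contains every $x\in W^n$ whose reduction modulo $c$ lies in $X$. The $W$-span of the conjugates of $x$ under $\Gal(K'/K)$ is admissible. By Galois descent it equals $L_1\otimes W$, where $L_1\subset V^n$ is finitely generated and $(L_1)_\fp$ is admissible. Choose $u\in V\setminus\fp$ such that $u\beta y^{(p)}\in\alpha L_1+cV^r$ for each of finitely many generators $y$ of $L_1$. Then
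\[\beta(uy)^{(p)}\in u^{p-1}(\alpha L_1+cV^r)\subset\alpha(uL_1)+cV^r.\]
So $uL_1$ is admissible, and $uL_1\subset L_0$. Since $u$ is a unit of $W$, the claim follows.

Let $e_1,\ldots,e_m$ be a basis of $L$, and consider the equation
\[\sum_j\xi_j\,\alpha e_j+cz=\sum_j\xi_j^p\,\beta e_j^{(p)},\qquad(\xi,z)\in\A^{m+r}.\]
Its coefficients lie in the free module $\alpha L+cW^r$ of rank $r$. Written in a basis of this module, it becomes a system of $r$ equations whose linear part is surjective. This system defines a smooth scheme $Z$ over $W/c$. The map $(\xi,z)\mapsto\sum\xi_je_j$ sends $Z$ to $X$, and the claim shows that it is surjective on $W/c$-points.
\end{proof}

Next we express an arbitrary function through additive polynomials. The contraction of degrees in the proof is the one familiar from Christol's theorem \cite{Chr}.

\begin{lemma}\label{lem:span}
Let $c$ be as in Lemma~\ref{lem:linear}, let $Y$ be a chart, and let $\varphi\in B=W[Y]/c$. After shrinking $Y$, there are column vectors $\mu,u$ with entries in $B$, and matrices $\nu,Q,R$ over $W$, such that
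\[\varphi=\nu\mu,\qquad \mu=Qu+R\mu^{(p)},\]
and the forms $d\bar u_j$ on $\bar Y$ are linearly independent over $\kappa$.
\end{lemma}

\begin{proof}
Let $y_1,\ldots,y_s$ be \'etale coordinates, and let $B_0$ be the $W$-span of the $p$-th powers in $B$. Then $B$ is free over $B_0$ on the monomials $y^I$ with all exponents less than $p$. So $B=B_0\oplus\Pi$, where $\Pi=\bigoplus_{I\ne0}B_0y^I$. On $\bar Y$ the kernel of $d$ is the reduction of $B_0$. Hence $d$ is injective on the reduction of $\Pi$.

Choose generators $x_1,\ldots,x_r$ of the $W$-algebra $B$. There is an $h$ such that, whenever all exponents of $x^J$ are less than $p$, the $B_0$-component of $x^J$ is a linear combination of $p$-th powers of monomials of degree $\le h$. Every monomial has the form $(x^{J'})^px^J$ with such a $J$. So the $B_0$-component of a monomial of degree $\le m$ is a combination of $p$-th powers of monomials of degree $\le m/p+h$. Let $\mu$ be the vector of all monomials of degree $\le m$. For large $m$ we obtain $\varphi=\nu\mu$ and $\mu=\theta+R\mu^{(p)}$, where the entries of $\theta$ lie in $\Pi$.

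It remains to find $u_j\in\Pi$ with linearly independent reductions whose $W$-span contains the entries of $\theta$. We treat the entries in turn. Suppose that $u_1,\ldots,u_j$ have been chosen, and take $j$ points of $Y(W)$ at which their matrix of values is invertible. Subtracting a combination of the $u_i$, we may assume that the next entry $\psi$ vanishes at these points. By Lemma~\ref{lem:gauss}, after shrinking, either $\psi=0$, or $\psi=w\psi_0$ with $0\ne w\in W/c$ and $\bar\psi_0\ne0$.

In the second case, flatness of $B$ over $W/c$ shows that every element killed by $w$ lies in $\fm B$. This applies to the $B_0$-component of $\psi_0$, so we may take $\psi_0\in\Pi$. Moreover $\bar\psi_0$ vanishes at the $j$ chosen points, so it is independent of $\bar u_1,\ldots,\bar u_j$. We put $u_{j+1}=\psi_0$.
\end{proof}

The following proposition is the key step. The group law allows us to replace one point by a product of many, and a sum of many copies of $u$ is a smooth map. The improvement of singularities under such sums is a familiar principle; compare \cite{GH}.

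\begin{proposition}\label{prop:kernel}
Let $\Gamma$ be an affine group scheme over $W$, let $H\subset\Gamma(W)$ be a parametrizable subgroup, and let $c$ be as in Lemma~\ref{lem:linear}. Suppose that $\varphi\in K'[\Gamma]$ takes integral values on $H$ and induces a homomorphism $H\to W/c$. Then the kernel $H'$ of this homomorphism is parametrizable.
\end{proposition}

\begin{proof}
Let $f:Y\to\Gamma$ be one of the charts which parametrize $H$. It suffices to find a parametrizable subset of $H'$ containing $H'\cap f(Y(W))$. By Lemma~\ref{lem:gauss} we may assume that $\varphi\circ f\in W[Y]$. Apply Lemma~\ref{lem:span} to this function. The equation
\[\sigma=Q\tau+R\sigma^{(p)}\]
defines an additive group scheme $U$ over $W/c$ which is \'etale over the space of the variables $\tau$. The pair $(\mu,u)$ is a morphism $Y_{W/c}\to U$.

The forms $d\bar u_j$ are independent over $\kappa$ and $\bar Y(\kappa)$ is dense. So there are $y_1^\circ,\ldots,y^\circ_m\in Y(W)$ such that no non-trivial combination of these forms vanishes at all the $\bar y_i^\circ$. This says that $(y_i^\circ)$ reduces into the open set $Y_1\subset Y^m_{W/c}$ on which $(y_i)\mapsto\sum u(y_i)$ is smooth. Repeating each point $p$ times, we may also assume that $h^\circ=f(y_1^\circ)\cdots f(y_m^\circ)$ lies in $H'$.

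The morphism
\[Y_{W/c}\times Y_1\longrightarrow U,\qquad(y_0,y_1,\ldots,y_m)\longmapsto\sum_{i=0}^m(\mu,u)(y_i)\]
is smooth, since its composite with the \'etale projection $\tau$ is smooth. By Lemma~\ref{lem:linear} there are a smooth $W/c$-scheme $Z$ and a morphism $Z\to U$ whose image on $W/c$-points is the subgroup $\nu\sigma=0$. The fibre product $(Y_{W/c}\times Y_1)\times_UZ$ is smooth over $W/c$. By Lemma~\ref{lem:dil}, the following set is therefore parametrizable:
\[\Big\{(y_0,\ldots,y_m)\in Y(W)^{m+1}\ \Big|\ (y_1,\ldots,y_m)\text{ reduces into }Y_1,\ \ \sum_i\varphi(f(y_i))\in cW\Big\}.\]
Its image under $(y_i)\mapsto f(y_0)\cdots f(y_m)(h^\circ)^{-1}$ lies in $H'$. Taking $y_i=y_i^\circ$ for $i\ge1$ shows that the image contains $H'\cap f(Y(W))$.
\end{proof}

\begin{corollary}\label{cor:unip}
Let $\Gamma,H,c$ be as in Proposition~\ref{prop:kernel}, and let $b\in W$ divide a power of $c$. Let $E$ be a representation of $\Gamma$ with a basis in which $H$ acts unitriangularly modulo $c$. Then for every $w\in E$ the group $\{g\in H\mid gw-w\in bE\}$ is parametrizable.
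\end{corollary}

\begin{proof}
Refine the filtration of $E$ by the $c^jE$ by means of the stable flag of $E/cE$, and add $bE$ to each term. We obtain a finite chain $E=E_0\supset\cdots\supset E_s=bE$ such that $(g-1)E_j\subset E_{j+1}$ for $g\in H$. Each $E_j/E_{j+1}$ is identified by a linear form with some $W/c_j$, where $c_j$ divides $c$.

Put $H_j=\{g\in H\mid gw-w\in E_j\}$. The identity
\[ghw-w=(gw-w)+(hw-w)+(g-1)(hw-w)\]
shows that $g\mapsto gw-w$ is a homomorphism $H_j\to E_j/E_{j+1}$ with kernel $H_{j+1}$. Now apply Proposition~\ref{prop:kernel} repeatedly.
\end{proof}

\section{Main theorem}

We keep the notation of Section 1. Chevalley's theorem holds over a valuation ring: a flat closed subgroup scheme of $\GL_N$ is the scheme-theoretic stabilizer of a line in a representation of $\GL_N$. Indeed, its ideal meets the functions of degree $\le m$ in a direct summand, which generates the ideal for large $m$, and one takes the top exterior power.

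For a closed subgroup scheme $\cS\subset\GL_{N,W}$ and $b\in\fm$, put
\[\cS[b]=\{g\in\GL_N(W)\mid g\bmod b\in\cS(W/b)\}.\]
In the next two statements, $b$ is a non-zero element of $\fm$ such that the prime $\fq=\sqrt{bW}$ contains $p$. If $W=V$, we also assume that $\fq=\fm$.

\begin{lemma}\label{lem:notorus}
Let $\cS$ be the stabilizer of a line $Ww$ in a representation $E$ of $\GL_{N,W}$. If the fibre of $\cS$ at $\fq$ has rank $0$, then $\cS[b]$ is parametrizable.
\end{lemma}

\begin{proof}
Let $\Gamma=\GL_N\times\G_m$ act on $E$ by $(g,s)x=s^{-1}gx$. The stabilizer $\cK$ of $w$ in $\Gamma$ is isomorphic to $\cS$. The stabilizer $H\subset\Gamma(W)$ of $w$ modulo $b$ projects onto $\cS[b]$. Let $H^\circ$ consist of the elements of $H$ whose reduction modulo $\fq$ lies in the identity component of the fibre of $\cK$. It has finite index in $H$. By hypothesis, the geometric points of this identity component form a unipotent group.

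It suffices to find $c\in\fq$ and a basis of $W^N$ such that $H^\circ$ lies in
\[H_0=\{(g,s)\mid g\text{ is upper unitriangular modulo }c,\ s\equiv1\bmod c\}.\]
Indeed, enlarging $cW$ inside $\fq$, we may assume that $c\ne0$ and $p\in cW$. The group $H_0$ is parametrizable, and it acts unitriangularly modulo $c$ in a suitably ordered weight basis of $E$. So $H\cap H_0$ is parametrizable by Corollary~\ref{cor:unip}, and $H$ is a finite union of its cosets.

If $W=V$, Kolchin's theorem allows us to take $c=\pi$. Assume now that the value group of $W$ is divisible. The ring $W_\fq/b$ has a single prime. Hence the identity component of the fibre defines an open and closed subscheme $\cK^\circ$ of $\cK$ over this ring. The function $s-1$ and the entries of $(g_1-1)\cdots(g_N-1)$ vanish at all geometric points of $\cK^\circ$ and $(\cK^\circ)^N$ respectively, so they are nilpotent there. Thus a fixed power of each of their values on $H^\circ$ lies in $b^2W_\fq\subset bW$.

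Let $I$ be the $W$-span of the matrices $g-1$ with $(g,s)\in H^\circ$. By divisibility, there is a non-zero $e\in\fq$ such that
\[I^N\subset e^{2N}M_N(W),\qquad s\equiv1\bmod e\quad\text{on }H^\circ.\]
The module $\Lambda=\sum_{j=0}^{N-1}e^{-2j}I^jW^N$ satisfies $I\Lambda\subset e^2\Lambda$ and $W^N\subset\Lambda\subset e^{-2N}W^N$. Because of these bounds, some $N$-tuple in $\Lambda$ has a determinant whose valuation exceeds that of any other $N$-tuple by at most $v(e)$. By Cramer's rule, the lattice $\Lambda'$ which it spans contains $e\Lambda$. Hence $I\Lambda'\subset e\Lambda'$, that is,
\[I\subset J:=M_N(W)\cap e\End(\Lambda').\]

The module $J$ is finitely generated and closed under multiplication, and its elements are nilpotent modulo $\fq$. It is therefore strictly upper triangular for some flag over the residue field at $\fq$. As $W/\fq$ is a valuation ring, this flag comes from a basis of $W^N$. Since $J$ is finitely generated, it is strictly upper triangular modulo some $c\in\fq$, which we may take to divide $e$.
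\end{proof}

\begin{proposition}\label{prop:torus}
Let $\cG\subset\GL_{N,W}$ be a flat closed subgroup scheme. Suppose that $\cG$ contains a split torus $T$ which is maximal in the geometric fibre at $\fq$. Then $\cG[b]$ is parametrizable.
\end{proposition}

\begin{proof}
We may assume that $T$ is diagonal. Let $L$ be its centralizer in $\GL_N$, and choose a cocharacter of $T$ with centralizer $L$. It defines an open cell $\Omega=U^-LU^+$ of $\GL_N$. The closed fibre of $\GL_N$ is noetherian, so finitely many translates of $\Omega(W)$ by elements of $\cG[b]$ cover $\cG[b]$. It thus suffices to treat $\cG[b]\cap\Omega(W)$.

Write $\cG$ as the stabilizer of a line $Ww\subset E$. The vector $w$ lies in a weight space $E_0$ of $T$. If $u^-zu^+\in\cG[b]$, then $zu^+w\equiv s(u^-)^{-1}w\bmod b$ for a unit $s$. The left side is $zw$ plus terms of higher weight, and the right side is $sw$ plus terms of lower weight. Hence $zw\equiv sw$ and $u^\pm w\equiv w$ modulo $b$. Conversely, these congruences imply that $u^-zu^+\in\cG[b]$. The stabilizers of $w$ modulo $b$ in $U^\pm(W)$ are parametrizable by Corollary~\ref{cor:unip}. It remains to treat $\cG[b]\cap L(W)$.

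The split reductive group $\Gamma=L/T$ acts on $\End(E_0)$. Embed it in some $\GL_{N'}$ by a representation having $\End(E_0)$ as a direct summand. Let $\cS\subset\Gamma$ be the stabilizer of $w\otimes E_0^*$. Its inverse image in $L$ is $L\cap\cG$, so its fibre at $\fq$ has rank $0$. As a subgroup of $\GL_{N'}$, it is the common stabilizer of two lines, hence the stabilizer of their tensor product. By Lemma~\ref{lem:notorus}, $\cS[b]=f(Y(W))$ for a smooth $Y$.

By Lemma~\ref{lem:gauss} we may assume that $f$ maps $Y_{W/b}$ into $\Gamma$. Since $L\to\Gamma$ is smooth, the fibre product $Z$ of $Y_{W/b}$ and $L_{W/b}$ over $\Gamma_{W/b}$ is smooth over $W/b$. The inverse image in $L(W)$ of the image of $Z(W/b)$ is $\cG[b]\cap L(W)$. We conclude by Lemma~\ref{lem:dil}.
\end{proof}

The required torus will come from the next lemma.

\begin{lemma}\label{lem:lift}
Let $\cG\subset\GL_{N,W}$ be a flat closed subgroup scheme, and let $\kappa^a$ be an algebraic closure of $\kappa$. If the Zariski closure $S$ of the image of $\cG(W)$ in $\GL_N(\kappa^a)$ has rank at least $\rho$, then $\cG$ contains a split torus of dimension at least $\rho$.
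\end{lemma}

\begin{proof}
In this proof, the degree of a closed subset of $\GL_N$ is the sum of the degrees of its geometric irreducible components in the space of matrices. Let $\delta$ be the degree of the generic fibre $G$.

For $h\in\cG(W)$, let $\cC_h$ be the schematic closure of the intersection of $G$ with the linear space $K'[h]$. It is a flat commutative subgroup scheme of $\cG$ containing $h$. The degree does not increase under linear sections or flat specialization, so the closed fibre of $\cC_h$ has degree $\le\delta$. Its semisimple elements form a group $D_h$, which is its intersection with a conjugate of the diagonal torus. So $D_h$ also has degree $\le\delta$.

A subgroup of the diagonal torus of degree $\le\delta$ is cut out, as a set, by polynomials of degree $\le\delta$. By independence of characters, it is cut out by binomials of degree $\le\delta$. Hence the groups $D_h$ fall into finitely many conjugacy classes. The characteristic polynomial of $\bar h$ is that of an element of $D_h$, and the characteristic polynomials of the elements of $S$ form a set of dimension $\ge\rho$. Therefore $\dim D_h\ge\rho$ for some $h$.

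Let $\ell\neq p$ be a prime. Multiplication by $\ell$ is \'etale on each fibre of $\cC_h$ \cite[VII$_{\mathrm A}$, 8.4]{SGA3}, and hence, by flatness, on $\cC_h$. So the $\ell$-power torsion of $D_h$ lifts uniquely to $\cC_h(W)$. We obtain a subgroup $\Delta\simeq(\Q_\ell/\Z_\ell)^\rho$ of $\cG(W)$. Since $\ell$ is a unit and $W$ contains the $\ell$-power roots of unity, $\Delta$ is diagonal in some basis of $W^N$.

The characters of the diagonal torus which are trivial on the divisible group $\Delta$ define a subtorus $T$ of dimension $\ge\rho$. Distinct characters of $T$ are linearly independent on $\Delta$. So every equation of $\cG$ vanishes on $T$.
\end{proof}

We now pass from parametrizations to smooth models. We use the stability theorem: if a valued field is defectless, then so is a rational function field over it with the Gauss valuation \cite{Ku}. Its role is the same as in the uniformization of Abhyankar places \cite{KK}.

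\begin{proposition}\label{prop:model}
Let $H\subset\GL_N(W)$ be a parametrizable subgroup which is Zariski dense in $\GL_{N,K'}$. Let $A\subset K'[\GL_N]$ be the ring of functions which are integral on $H$, and let $A_m$ be its part of degree $\le m$. Then $A_m$ is a lattice in the space of functions of degree $\le m$. For large $m$, the algebra $W[A_m]$ is the coordinate ring of a smooth group scheme $\cH$ with generic fibre $\GL_N$.
\end{proposition}

\begin{proof}
For a non-empty parametrizable set $X\subset\GL_N(W)$, put $v_X(\varphi)=\min_{x\in X}v(\varphi(x))$. By Lemma~\ref{lem:gauss} this minimum exists, and it is the minimum of the $v_Y(\varphi\circ f)$ over finitely many charts.

a) Take a non-zero function of degree $\le m$, and scale it so that it is integral on $H$ and has the value $1$ at some $h_1\in H$. Continue with the functions which vanish at $h_1$. After a triangular change of basis, we obtain a basis $e_i$ of the functions of degree $\le m$, with $e_i\in A$, and points $h_j\in H$ such that $e_i(h_j)=\delta_{ij}$. Then $A_m=\bigoplus We_i$. For $\varphi\in A_m$ we have $\varphi(xy)=\sum e_i(x)\varphi(h_iy)$, and $A_m$ is stable under inversion. So $W[A_m]$ is a Hopf algebra, and for $m\geq1$ it defines a flat model $\cH$ of $\GL_N$. It remains to show that $\cH$ is smooth at one point of its closed fibre when $m$ is large.

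b) We find a parametrizable subgroup $H^\circ$ of finite index in $H$ such that $v_{H^\circ}$ is a valuation. Give $H$ the topology whose closed sets are the common zeros of reductions of elements of $A$. Translations and inversion are homeomorphisms. The image of each chart is irreducible, by Lemma~\ref{lem:gauss}. So $H$ has finitely many irreducible components. By homogeneity they are disjoint, and the one containing $1$ is a subgroup $H_1$ of finite index.

If $H_1=H$, then the reductions of the elements of $A$ form a domain, and $v_H$ is a valuation. Otherwise $H_1$ is parametrized by fewer charts than $H$, and we repeat the argument with $H_1$, which is still Zariski dense. This process stops.

c) Put $v_1=v_{H^\circ}$ and $F=K'(\GL_N)$. We show that the valuation ring $R_1\subset F$ of $v_1$ is a localization of a smooth $W$-algebra. The valuation $v_1$ is induced by $v_Y$ for one of the charts $Y$ of $H^\circ$. Otherwise we could choose, for each chart, a function on which $v_Y>v_1$, and the product of these functions would contradict $v_1=\min v_Y$.

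Thus $v_1$ has the same value group as $v$, and its residue field $\kappa_1$ lies in $\kappa(\bar Y)$. In particular, $\kappa_1$ is finitely generated and separable over $\kappa$. The transcendence degree of a residue extension is at most that of the extension. So $\kappa(\bar Y)/\kappa_1$ has transcendence degree at most $\dim\bar Y-N^2$, and $\kappa_1/\kappa$ has transcendence degree $N^2$.

Lift a separating transcendence basis of $\kappa_1/\kappa$ to elements $x_1,\ldots,x_{N^2}$ of $R_1$. Then $v_1$ induces the Gauss valuation on $K'(x)$. At $v_1$, the finite extension $F/K'(x)$ has ramification index $1$ and separable residue extension, and it has no defect by the stability theorem. It is therefore unramified, so $R_1$ is a localization of an \'etale algebra over the Gauss valuation ring \cite[Chapter X]{Ra}. This proves the assertion.

d) Let $v_1,\ldots,v_r$ be the valuations attached to the cosets $hH^\circ$, with valuation rings $R_1,\ldots,R_r$. Left translation by $H$ permutes them transitively, through a finite quotient. Given $0\ne\varphi\in K'[\GL_N]$, the product of its translates by representatives of this quotient, including $1$, is a multiple of $\varphi$ on which all the $v_j$ agree. Hence every element of $\bigcap R_j$ is a fraction $\varphi/\psi$ of regular functions with $v_j(\psi)=0$ for all $j$. Then $\varphi,\psi\in A$.

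Now $R_1$ is a localization of $\bigcap R_j$, as is true for any finite family of valuation rings of a field. So $R_1$ is a localization of $A$. By c) it is essentially of finite type over $W$, so it is a localization of $W[A_m]$ for large $m$. Then $\cH$ is smooth at the centre of $v_1$, which lies in the closed fibre.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For all $n$ and $D$ there is a constant $C=C(n,D)$ with the following property. Let $O$ be any discrete valuation ring, with fraction field $k$, and let $G\subset\GL_{n,k}$ be a smooth closed subgroup defined in degree $\le D$. Then
\begin{enumerate}
\item[(a)] the $O$-algebra $O[G^{\sm}]$ is generated by functions of degree $\le C$ on $G$;
\item[(b)] the special fibre of $G^{\sm}$ has at most $C$ geometric connected components.
\end{enumerate}
\end{theorem}

\begin{proof}
The formation of $G^{\sm}$ commutes with passage to the completion of $O^{\sh}$, because $G(k^{\sh})$ is dense in the group of points over the completion. Both assertions descend by faithful flatness. So we may assume that $O$ is complete with separably closed residue field.

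Suppose that the theorem is false, and let $(O_i,G_i)$ be a counterexample for $C=i$. Form the ultraproduct $V$, with fraction field $K$. By the uniform bounds for polynomial ideals over fields \cite{DS}, the equations of the $G_i$ define a smooth closed subgroup $G\subset\GL_{n,K}$. Let $d=\dim G$. The group $H=G(K)\cap\GL_n(V)$ is internal.

By a \emph{model} we mean the schematic closure $\cG$ of $G$ in $\GL_{n,V}\times\GL(\Lambda)$, where $\Lambda$ is an $H$-stable $V$-lattice in a representation of $G$. It is a flat closed subgroup scheme of some $\GL_{N,V}$, and $\cG(V)=H$.

\smallskip
\emph{Step 1: it suffices to find a smooth model.} A smooth model $\cG$ comes from a smooth affine group scheme $\cG_R$ over a finitely generated subring $R\subset V$. The inclusion of $R$ is induced by homomorphisms $R\to O_i$, defined for almost all $i$. The isomorphism $\cG_K\simeq G$ is expressed by finitely many polynomial identities, and $\cG(V)=H$ is a first-order statement. So $\cG_R\otimes O_i=G_i^{\sm}$ for almost all $i$, with generators whose degrees are bounded independently of $i$. The numbers of geometric components of the fibres of $\cG_R$ are also bounded. This contradicts the choice of the $G_i$.

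Assume, then, that no model is smooth. The primes of $V$ over which a given model is smooth form an open set. The union of these open sets misses the closed point. So there is a smallest prime $\fp$ over which no model is smooth. It is non-zero because $G$ is smooth, and its residue characteristic $p$ is positive by Cartier's theorem. Let $W$ be attached to $\fp$ as in Section 1. We shall construct a model which is smooth over $\fp$.

\smallskip
\emph{Step 2: a model containing a maximal torus.} Let $S$ be the Zariski closure of the image of $H$ in $\GL_n(\kappa^a)$. Let $\rho$ be its rank and $e$ its number of components. A maximal torus of $S$ is conjugate to a diagonal torus $T_0$. The characteristic polynomials of the diagonal matrices $x$ with $x^e\in T_0$ form a closed subset $X$ of $\A^{n-1}\times\G_m$, of dimension $\rho$ and defined over $\F_p$. It contains the characteristic polynomial of every element of $S$. Choose finitely many $\varphi_j\in\Z[\GL_n]$ whose vanishing in characteristic $p$ says that the characteristic polynomial lies in $X$.

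We have $\varphi_j(H)\subset\fp$. By (V2) there is a non-zero $a\in\fp$ such that
\[\varphi_j(H)\subset aV\ \text{ for all }j,\qquad p\in aV.\]
If $\fp=\pi V$, we take $a=\pi$. The largest prime not containing $a$ is smaller than $\fp$, so some model $\cG$ is smooth over $V[1/a]$.

Let $P\subset V[\GL_n]$ be spanned by the monomials of degree $\le m$, with $m$ so large that $P$ contains the $\varphi_j$. Put $I=\{\varphi\in P\mid\varphi(H)\subset aV\}$. By (V2) this is a lattice. It lies between $aP$ and $P$, and it is stable under right translation by $H$. Replace the lattice $\Lambda$ defining $\cG$ by $\Lambda\oplus I$. This does not change $\cG$ over $V[1/a]$. Since $\varphi_j(g)=(g\cdot\varphi_j)(1)$, and evaluation at $1$ maps $I$ into $aV$, the $\varphi_j$ are now divisible by $a$ in $V[\cG]$. Regard $\cG$ as a closed subgroup of $\GL_{N,V}$.

We claim that the fibre of $\cG_W$ at $\fq=\sqrt{aW}$ has rank $\le\rho$. The image in $\GL_n$ of a torus of this fibre has its characteristic polynomials in $X$, so it has dimension $\le\rho$. It is therefore enough to show that a geometric point of the fibre which maps to $1\in\GL_n$ is unipotent. By flatness, such a point is the specialization of a point $g$ of $G$ over a valued extension field, integral in $\GL_N$. The eigenvalues of $g$ in $\GL_N$ are Laurent monomials in its eigenvalues in the faithful representation $G\subset\GL_n$. So they all reduce to $1$, which proves the claim.

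By Lemma~\ref{lem:lift}, $\cG_W$ contains a split torus of dimension $\ge\rho$. By the claim, this torus is maximal in the geometric fibre at $\fq$.

\smallskip
\emph{Step 3: a smooth model over $W$.} Let $f=(f_1,\ldots,f_r)$ generate the ideal of $\cG$ in $V[\GL_N]$. Its differential at the identity, $df:M_N(V)\to V^r$, has rank $N^2-d$. Since $\cG$ is smooth over $V[1/a]$, the non-zero elementary divisors of $df$ divide $a^\delta$ for some $\delta\ge1$. Put $b=a^{2\delta}$.

By Proposition~\ref{prop:torus}, the group $\cG_W[b]$ is parametrizable. It contains $1+bM_N(W)$, so it is Zariski dense in $\GL_N$. Proposition~\ref{prop:model} gives a lattice $A_m$ and a smooth model $\cH$ of $\GL_N$. We take $m$ so large that $A_m$ contains the functions $f_j/b$, which are integral on $\cG_W[b]$.

Consider the lattice
\[M=\{x\in a^\delta M_N(W)\mid df(x)\in bW^r\}.\]
For $x\in M$ we have $f(1+x)\equiv df(x)\equiv0\bmod b$, so $1+M\subset\cG_W[b]$. By Lemma~\ref{lem:gauss}, the map $x\mapsto1+x$ defines a morphism to $\cH$ on a neighbourhood of the closed fibre of the affine space of $M$. By the choice of $\delta$, the map $b^{-1}df$ sends $M$ onto a direct summand of $W^r$ of rank $N^2-d$. Hence the differentials of the $f_j/b$ have rank at least $N^2-d$ at the identity of the closed fibre of $\cH$.

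These functions vanish on the schematic closure $\cG'$ of $G_{K'}$ in $\cH$. So the closed fibre of $\cG'$ has a tangent space of dimension $\le d$ at the identity. By flatness this fibre has dimension $d$. Therefore $\cG'$ is smooth.

\smallskip
\emph{Step 4: descent.} The matrix coefficients of the action of $\cH$ on $A_m$ by right translation span $A_m$. So $\cH\to\GL(A_m)$ is a closed immersion, and $\cG'$ is the closure of $G_{K'}$ in $\GL_n\times\GL(A_m)$.

The lattice $A_m$ is stable under $\Gal(K'/K)$ and under $H$. It therefore descends to an $H$-stable $V_\fp$-lattice $\Lambda_0$ in a representation of $G$. Choose a basis of $\Lambda_0$, and let $\Lambda_1$ be the $V$-span of its translates by $H$. These translates form a bounded internal set, so $\Lambda_1$ is a lattice by (V2). It is $H$-stable, and $(\Lambda_1)_\fp=\Lambda_0$.

The model defined by $\Lambda_1$ becomes $\cG'$ over $W$. It is thus smooth over $\fp$, contrary to the definition of $\fp$.
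\end{proof}

\begin{remarks}
(1) There is no bound in terms of $n$ alone. In characteristic $p$, embed $\G_a$ in $\G_a^2\subset\GL_3$ by $x\mapsto(x,(x^{p^r}-x)/\pi)$. The special fibre of the smooth model has $p^r$ components.

(2) The proof does not give an explicit value of $C(n,D)$.
\end{remarks}

\section{Uniform finiteness of Galois cohomology and a question}

In this section $k$ is a non-archimedean local field with ring of integers $O$. We write $k^{\nr}$ for its maximal unramified extension, $O^{\nr}$ for the ring of integers of $k^{\nr}$, and $\mathfrak g=\Gal(k^{\nr}/k)$.

\subsection{Integral cohomology and orbits}

\begin{corollary}\label{cor:integral}
If $G\subset\GL_{n,k}$ is a smooth closed subgroup defined in degree $\le D$, then the set $\HH^1(\mathfrak g,G(k^{\nr})\cap\GL_n(O^{\nr}))$ has at most $C(n,D)$ elements.
\end{corollary}

\begin{proof}
This set classifies the torsors under $G^{\sm}$ over $O$. By Hensel's lemma and Lang's theorem, it injects into $\HH^1(\mathfrak g,\Phi)$, where $\Phi$ is the group of geometric components of the special fibre. As $\mathfrak g$ is procyclic, the latter set has at most $|\Phi|$ elements. Now apply Theorem~\ref{thm:main}(b).
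\end{proof}

\begin{corollary}
Let $\Gamma\subset\GL_{n,\Z}$ be a smooth closed subgroup scheme, and let $E$ be a representation of $\Gamma$. There is a constant $C(\Gamma,E)$ such that, for every $k$, every $m\ge1$ and every $x\in E\otimes O/\pi^m$, the elements of $E\otimes O/\pi^m$ which are conjugate to $x$ under $\Gamma(O^{\nr})$ form at most $C(\Gamma,E)$ orbits under $\Gamma(O)$.
\end{corollary}

\begin{proof}
Lift $x$ to $E_O$. In the representation $k^n\oplus E_k\oplus k$ of $\Gamma_k$, consider the lattice
\[\Lambda=O^n\oplus\big(E_O+O\cdot(\pi^{-m}x,1)\big).\]
The stabilizer of $\Lambda\otimes O^{\nr}$ in $\Gamma(k^{\nr})$ is the stabilizer $H_x$ of $x$ modulo $\pi^m$ in $\Gamma(O^{\nr})$. A change of basis is linear, so $\Gamma_k$ is defined, in a basis of $\Lambda$, in a degree depending only on $\Gamma$ and $E$. The orbits in question inject into $\HH^1(\mathfrak g,H_x)$ by \cite[Chapter I, 5.4]{Se}. We conclude by Corollary~\ref{cor:integral}.
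\end{proof}

Taking $E=M_n$ with the conjugation action, we find that boundedly many conjugacy classes of $\Gamma(O/\pi^m)$ can merge over $O^{\nr}$, independently of $m$ and $k$.

\subsection{Wound unipotent groups}

Let $k=\F((t))$, with $\F$ a finite field of characteristic $p$. A smooth unipotent $k$-group is \emph{wound} if it has no subgroup isomorphic to $\G_a$. Following \cite{Ta}, a group is of \emph{Rosenlicht type} if it is the kernel of a separable additive polynomial whose principal part $\sum c_iT_i^{p^{m_i}}$ has no non-trivial zero over $k$ and satisfies $\sum p^{-m_i}=1$. By \cite[Theorem 10]{Ta}, a wound group with finite $\HH^1(k,G)$ is an iterated extension of groups of Rosenlicht type.

\begin{corollary}
Let $G\subset\GL_{n,k}$ be a wound unipotent group defined in degree $\le D$.
\begin{enumerate}
\item[(a)] Every fibre of $\HH^1(k,G)\to\HH^1(k^{\nr},G)$ has at most $C(n,D)$ elements.
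\item[(b)] The set $\HH^1(k,G)$ is either infinite or has at most $C(n,D)$ elements.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Woundness is preserved by separable extensions, so $G(k^{\nr})$ is bounded \cite[10.2, Theorem 1]{BLR}. The $O^{\nr}$-span of $G(k^{\nr})O^n$ is thus a $\mathfrak g$-stable lattice. After conjugation by $\GL_n(k)$, we may assume that $G(k^{\nr})\subset\GL_n(O^{\nr})$. Corollary~\ref{cor:integral} then bounds the fibre over the trivial class, which is $\HH^1(\mathfrak g,G(k^{\nr}))$.

Any other non-empty fibre is in bijection with the corresponding set for a twist of $G$ by a cocycle in $G$. By Hilbert's Theorem 90, this twist is a subgroup of $\GL_{n,k}$ which is conjugate to $G$ over the separable closure. So it is again wound and defined in degree $\le D$.

(b) By (a) and T\^an's theorem, it suffices to show that $\HH^1(k^{\nr},G)=0$ when $G$ is the kernel of a polynomial $P$ of Rosenlicht type. That is, we must show that $P$ is surjective over $k^{\nr}$.

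Let $q=p^M$ be the largest of the $p^{m_i}$, and put $q_i=q/p^{m_i}$. The substitutions $T_i=\sum_{a<q_i}t^aT_{ia}^{q_i}$ do not change the image of $P$ over any finite unramified extension $k'$ of $k$. This image is open because $P$ is separable. The new polynomial has the form $\sum_{i=1}^q\sum_{j\le M}c_{ij}T_i^{p^j}$, where the $c_{iM}$ form a basis of $k$ over $k^q$.

Let $\mathsf C$ be the Cartier operator, given by $\mathsf C(\sum_{a<p}t^ax_a^p)=x_{p-1}$. Under the Pontryagin self-duality $\langle x,\omega\rangle=\operatorname{Tr}\operatorname{Res}(x\omega\,dt)$ of $k'$, it is adjoint to the Frobenius. So $\omega=\sum_{a<q}t^a\omega_a^q$ annihilates the image of $P$ if and only if
\[\sum_{j\le M}\sum_{a<q}\mathsf C^j(c_{ij}t^a)\,\omega_a^{p^{M-j}}=0\qquad(1\le i\le q).\]
The pairing $\mathsf C^M(xy)$ is non-degenerate, so the linear part $(\mathsf C^M(c_{iM}t^a))$ of this system is invertible. The system is therefore \'etale, and it does not depend on $k'$. Hence it has finitely many solutions in $k^{\nr}$.

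Given $x\in k^{\nr}$, choose $k'$ containing $x$ and all these solutions. Over the unramified extension of $k'$ of degree $p$, the trace multiplies each pairing $\langle x,\omega\rangle$ by $p$, so all of them vanish. Thus $x$ lies in the image of $P$ over that extension.
\end{proof}

\subsection{A question}

The group law was used in an essential way in Proposition~\ref{prop:kernel}. N\'eron's smoothening applies to all varieties, and we do not know the answer to the following.

\begin{question}
Let $X\subset\A^n_k$ be a smooth variety defined by equations of degree $\le D$. Is $X(k^{\nr})\cap(O^{\nr})^n$ the image of the $O^{\nr}$-points of a smooth affine $O$-scheme, where the scheme and the map are given by polynomials whose degrees and numbers of variables are bounded in terms of $n$ and $D$?
\end{question}

\end{document}
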